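# Global and superexponential convergence of BLUES iteration for wave propagation and heat transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BLUES (Beyond Linear Use of Equation Superposition) iteration has been reported to converge exponentially for a damped nonlinear oscillator, a fractional heat transfer equation and, locally, the Fisher equation. We prove that with the original linear operators it can diverge in all three problems. For the Fisher equation it diverges at every point. We then show that a different linear operator and starting function make the same iteration converge uniformly on the whole infinite domain, and faster than any exponential. For a general class of systems that settle to a stable equilibrium, the error at order $p$ is at most $C^{p+1}/p!$, with no smallness, contractivity or monotonicity assumption. This covers the cubic-quintic oscillator at arbitrarily strong coupling and every forced Fisher front of speed $c\ge2$. For the heat transfer problem the exact superexponential rate on the half-line is determined.

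## I. Introduction

Nonlinear differential equations (DEs) with sources can rarely be solved exactly, and sequences of analytic approximants are a valuable substitute. For waves and relaxation processes the domain is infinite and the behaviour at its ends is part of the physics. One therefore wants approximants that converge uniformly on the entire domain. Agreement with a numerical solution at the first few orders does not establish this.

The BLUES method was proposed in [1] and developed into an iteration in [2]. Berx and Indekeu [3] applied it to a damped oscillator, to Stefan-Boltzmann cooling and to Fisher fronts. From low orders at selected parameter values they inferred exponential convergence. They also noted that the heat transfer approximants deteriorate at large times and that the Fisher approximants violate a boundary condition. Later work treated partial DEs [4], linearized coupled systems about their stable equilibrium [5], and accelerated the iteration by Mann and Ishikawa averaging [6]. To our knowledge, none of these works contains a general convergence theorem.

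Mathematically, BLUES iteration is a Picard-Lindelöf iteration with a splitting, also called waveform relaxation. Factorial error bounds are classical on finite intervals under a Lipschitz condition. On infinite intervals, convergence is known for linear systems under a spectral condition [7] and for nonlinear systems under contractivity assumptions [8]. Otherwise one restarts the iteration on successive time windows [9], or uses a maximum principle to obtain monotone sequences [10–12].

The main contribution of this paper is a factorial bound that holds uniformly on the real line and needs none of these devices. Its hypotheses concern only the trajectories of the DE. For a polynomial nonlinearity and the source used in [3], every approximant is piecewise elementary. We also prove that the original iterations can diverge, and that the local convergence reported in [3] for the Fisher equation is only apparent.

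Section II contains the general theorem. Sections III, IV and V treat the oscillator, the heat transfer problem and the Fisher equation, each first with the original linear operator and then with the new one. Section VI concludes. The rate for heat transfer is calculated in the Appendix.

## II. The BLUES iteration method

Let $\mathcal NU=\psi$ be the nonlinear DE, and let $\mathcal L$ be a linear operator with Green function $B$, the BLUES function. With the residual operator $\mathcal R=\mathcal L-\mathcal N$, the iteration of [2,3] is

$$U^{(0)}=B*\psi,\qquad \mathcal LU^{(p+1)}=\psi+\mathcal RU^{(p)}. \tag{1}$$

For the wave problems, Ref. [3] uses the corner source

$$\psi(z)=e^{-|z|/K}/(2K). \tag{2}$$

We keep the recursion in (1) and change only $\mathcal L$ and the starting function. Throughout, $C$ denotes constants independent of $p$.

Write the DE as a first-order system in $\mathbb R^d$,

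$$X'=f(X)+\Psi(z),\qquad X(\pm\infty)=X_\pm , \tag{3}$$

and put $A_\pm=Df(X_\pm)$. We make three assumptions.

**(A)** The function $f$ is $C^2$, $f(X_\pm)=0$, and all eigenvalues of $A_+$ have negative real part. The source $\Psi$ is continuous and $O(e^{-\varepsilon|z|})$ for some $\varepsilon>0$.

**(B)** The starting function $Y$ is $C^1$ and equals $X_+$ for large $z$. As $z\to-\infty$,

$$Y-X_-=O(e^{\varepsilon z}),\qquad g\equiv Y'-f(Y)-\Psi=O(e^{\kappa z}),$$

where $\kappa\ge\varepsilon$ exceeds the real part of every eigenvalue of $A_-$.

As shown below, exactly one solution $X$ of the DE satisfies $X-Y=O(e^{\kappa z})$ at $-\infty$. This is the solution to be approximated. Let $\Phi(z;z_0)$ be the solution that starts from $Y(z_0)$ at $z=z_0$, and set $\Phi(z;-\infty)=X(z)$.

**(C)** For every $z_0\in[-\infty,\infty)$, the solution $\Phi(z;z_0)$ exists for all $z\ge z_0$ and tends to $X_+$.

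Assumption (C) holds automatically if every solution tends to $X_+$.

We choose the linear operator

$$\mathcal L=\frac{d}{dz}-Q(z),\qquad Q(z)=\begin{cases}A_-,&z<-Z,\\ -\ell\,I,&|z|\le Z,\\ A_+,&z>Z,\end{cases} \tag{4}$$

so that $\mathcal RX=f(X)-QX$. Its causal Green function $B(z,s)$ is a product of at most three matrix exponentials. The iteration becomes

$$X^{(0)}=Y,\qquad X^{(p+1)}(z)=Y(z)+\int_{-\infty}^zB(z,s)\left[\mathcal RX^{(p)}-\mathcal RY-g\right](s)\,ds. \tag{5}$$

Suppose that $f$ is a polynomial and that $\Psi$ and $Y$ are piecewise exponential polynomials, that is, finite sums of terms $z^je^{\lambda z}$ on each of finitely many intervals. Then every $X^{(p)}$ has the same form, with breakpoints that do not depend on $p$.

**Theorem 1.** *Assume (A)–(C). For every sufficiently large $Z$, and every $\ell$ above a threshold depending on $Z$, all approximants (5) obey both boundary conditions, and*

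$$\sup_{z\in\mathbb R}|X^{(p)}(z)-X(z)|\le \frac{C^{p+1}}{p!}. \tag{6}$$

The difficulty is to keep the approximants bounded. In the window $|z|\le Z$ the recursion reads

$$X^{(p+1)\prime}+\ell\,(X^{(p+1)}-X^{(p)})=f(X^{(p)})+\Psi. \tag{7}$$

With $\tau=p/\ell$, this discretizes $(\partial_z+\partial_\tau)X=f(X)+\Psi$, whose characteristics are trajectories of the original DE. The approximants therefore inherit the bounds obeyed by these trajectories. Reading the order as an artificial time is familiar from pseudo-transient continuation [13], and the use of $A_+$ follows [5].

*Proof.* Fix $\sigma\in(0,\kappa)$ above the real parts of the eigenvalues of $A_-$. Choose Euclidean norms $|\cdot|_\pm$ adapted to $A_\pm$, scaled so that $|v|_+\le|v|_-$. For suitable $\eta,r>0$ we then have, on the closed balls of radius $2r$ about $X_-$ and $X_+$ respectively,

$$\begin{aligned}\langle v,Df\,v\rangle_-&\le(\sigma-\eta)|v|_-^2,& |Df-A_-|_-&\le(\kappa-\sigma)/2,\\ \langle v,Df\,v\rangle_+&\le-\eta|v|_+^2,& |Df-A_+|_+&\le\eta/2.\end{aligned} \tag{8}$$

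In particular $|e^{tA_-}|_-\le e^{\sigma t}$ and $|e^{tA_+}|_+\le e^{-\eta t}$ for $t\ge0$.

*Step 1: the left tail.* Let $|g|_-\le c_0e^{\kappa z}$ for $z\le0$, and put $c_1=2c_0/(\kappa-\sigma)$. Sufficiently far to the left, the tube

$$|X-Y(z)|_-\le c_1e^{\kappa z} \tag{9}$$

lies within distance $r$ of $X_-$. There the map (5), with $B(z,s)=e^{(z-s)A_-}$, preserves the tube, because

$$\int_{-\infty}^ze^{\sigma(z-s)}\left[\tfrac12(\kappa-\sigma)c_1+c_0\right]e^{\kappa s}ds=c_1e^{\kappa z}.$$

It also contracts by a factor $1/2$ in the norm $\sup e^{-\kappa z}|\cdot|_-$. Its fixed point is $X$. The same argument with lower limit $z_0$ places $\Phi(z;z_0)$ in the tube.

By (8), two solutions near $X_-$ separate no faster than $e^{\sigma z}$. Since $\sigma<\kappa$, the solution $X$ is unique. Moreover, in the tail,

$$|\Phi(z;z_0)-X(z)|_-\le c_1e^{\kappa z_0}e^{\sigma(z-z_0)}. \tag{10}$$

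Hence $\Phi$ depends continuously on $z_0$, also at $z_0=-\infty$.

*Step 2: the trajectories settle uniformly.* Choose $z_*$ such that $Y=X_+$ and $|\Psi|_+<\eta r$ for $z\ge z_*$. By (8), no solution leaves the open ball of radius $r$ about $X_+$ after $z_*$. Trajectories with $z_0\ge z_*$ start in this ball. By (C), each trajectory with $z_0\in[-\infty,z_*]$ eventually lies in it, and by continuity and compactness they all do so after a common value of $z$.

Thus $\Phi$ is bounded, and there is a $Z_0$ such that every $\Phi(z;z_0)$ lies within $r$ of $X_-$ for $z\le-Z_0$ and within $r$ of $X_+$ for $z\ge Z_0$. We take $Z_0$ large enough for Step 1 to apply on $z\le-Z_0$, and we take $Z>Z_0$.

*Step 3: the window.* We compare $X^{(p)}$ with

$$W_p(z)=\Phi(z;z-p/\ell),\qquad W_0=Y .$$

We have $\partial_{z_0}\Phi=\Omega(z,z_0)g(z_0)$, where $\Omega$ is the fundamental matrix of the DE linearized along $\Phi$. For $|z|\le Z$ this derivative is continuous, and it is $O(e^{(\kappa-\sigma)z_0})$ as $z_0\to-\infty$. It is therefore bounded and uniformly continuous.

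Substituting $W_p$ into (7) leaves the defect

$$\rho_p=f(W_{p+1})-f(W_p)+\partial_{z_0}\Phi\Big(z;z-\frac{p+1}{\ell}\Big)-\ell\int_{z-(p+1)/\ell}^{z-p/\ell}\partial_{z_0}\Phi\,dz_0 .$$

It follows that $\rho\equiv\sup_{p,\,|z|\le Z}|\rho_p|_-$ tends to zero as $\ell\to\infty$ at fixed $Z$.

Use the norm $|\cdot|_-$ for $z<-Z_0$ and the norm $|\cdot|_+$ elsewhere. For large $\ell$ and $|v|\le r$,

$$|\ell v+f(W_p+v)-f(W_p)|\le(\ell+\lambda(z))|v|,\qquad \lambda(z)=\begin{cases}\sigma,&z<-Z_0,\\ \Lambda,&|z|\le Z_0,\\0,&z>Z_0.\end{cases} \tag{11}$$

Here $\Lambda$ bounds $|Df|_+$ within distance $r$ of the range of $\Phi$, so it is independent of $Z$ and $\ell$. In the two outer regions, write the vector on the left as $\ell v+\bar Av$, with $\bar A$ an average of $Df$. Squaring and using (8) gives (11) as soon as $2\ell\eta\ge|\bar A|^2$.

Let $m(z)$ solve $m'=\lambda m+\rho$ with $m(-Z)=2c_1e^{-\kappa Z}$. In the window,

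$$m\le e^{\sigma Z+2\Lambda Z_0}\left(2c_1e^{-\kappa Z}+2Z\rho\right).$$

Since $\kappa>\sigma$, this is at most $r$ if first $Z$ and then $\ell$ is taken large.

We claim that $d_p=X^{(p)}-W_p$ satisfies $|d_p|\le m$ for all $p$. We have $d_0=0$, and (9) gives $|d_p(-Z)|\le m(-Z)$ for every $p$. If the claim holds at order $p$, then (7) and (11) give

$$|d_{p+1}(z)|\le e^{-\ell(z+Z)}m(-Z)+\int_{-Z}^ze^{-\ell(z-s)}\left[(\ell+\lambda)m+\rho\right]ds=m(z).$$

The change of norm at $-Z_0$ is harmless because $|v|_+\le|v|_-$. So the approximants are bounded in the window uniformly in $p$, and $|X^{(p)}(Z)-X_+|_+\le2r$.

*Step 4: the right tail.* Put $\delta=\min(\varepsilon,\eta/4)$ and $h(z)=2re^{-\delta(z-Z)}$. For large $Z$ we have $|\Psi|_+\le\eta h/4$ on $z\ge Z$. Let $v_p=X^{(p)}-X_+$, so that $v_0=0$ there. If $|v_p|_+\le h$, then (8) gives

$$|v_{p+1}(z)|_+\le e^{-\eta(z-Z)}h(Z)+\int_Z^ze^{-\eta(z-s)}\tfrac34\eta\,h(s)\,ds\le h(z).$$

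Hence $|v_p|_+\le h$ for all $p$. Together with (9), this gives the boundary conditions.

*Step 5: the rate.* On the regions to which the approximants are now confined, $\mathcal R$ has a Lipschitz constant $q(z)$ independent of $p$. It is bounded in the window. It decays exponentially in the tails, where the derivative of $\mathcal R$ is $Df-A_\pm$. Thus $q$ is integrable.

With $w(z)=\min(1,e^{\kappa z})$ we have $|B(z,s)|\le b\,w(z)/w(s)$ for $s\le z$ and some constant $b$. The functions $\Delta_p=|X^{(p+1)}-X^{(p)}|/w$ are bounded and obey $\Delta_{p+1}(z)\le b\int_{-\infty}^zq\Delta_p$. Consequently

$$\Delta_p\le\frac{1}{p!}\Big(b\int_{\mathbb R}q\Big)^p\sup\Delta_0 .$$

The sequence converges uniformly to a solution of the DE that lies in the tube (9), which must be $X$. Summing the increments gives (6). ∎

The theorem also covers every initial value problem $X'=f(X)$, $X(0)=X_0$, with $X_0$ in the basin of attraction of $X_+$. The basin is open and connected. We can therefore choose a $C^1$ piecewise polynomial $Y$ inside it with $Y(0)=X_0$, $Y'(0)=f(X_0)$, and $Y=X_+$ for large $|z|$. Take $X_-=X_+$, with $\Psi=Y'-f(Y)$ for $z<0$ and $\Psi=0$ for $z\ge0$. Then (A)–(C) hold, and every approximant satisfies the initial condition.

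## III. The damped nonlinear oscillator

The first problem of [3] is

$$\alpha U''+\gamma U'+U+\beta U^3+\xi U^5=s\psi(z),\qquad U(\pm\infty)=0, \tag{12}$$

with $\alpha,\gamma,s>0$. The original iteration takes $\xi=0$, the source (2), and the causal Green function of the linear part of (12).

This iteration fails at strong coupling. Put $D(x)=\alpha x^2+\gamma x+1$. For $z\le0$, the approximant $U^{(p)}$ is an odd polynomial of degree $3^p$ in $e^{z/K}$. Its leading coefficient obeys

$$a_0=\frac{s}{2KD(1/K)},\qquad a_{p+1}=-\frac{\beta a_p^3}{D(3^{p+1}/K)}.$$

For $\beta>0$ it follows that

$$|a_p|^{1/3^p}\to\frac{\sqrt\beta\,a_0}{\Pi},\qquad \Pi=\prod_{j\ge1}D(3^j/K)^{3^{-j}}<\infty .$$

By Chebyshev's theorem, a polynomial of degree $d$ with leading coefficient $a$ has maximum modulus at least $2|a|(L/4)^d$ on any interval of length $L$. Applying this on $[-1,1]$ and using oddness gives $\sup_{z\le0}|U^{(p)}|\ge2|a_p|\,2^{-3^p}$. The original approximants therefore grow doubly exponentially whenever $\beta>(2\Pi/a_0)^2$.

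Now apply (4) and (5), with $X=(U,U')$ and $X_\pm=Y=0$.

**Theorem 2.** *Let $\beta,\xi\ge0$, or let $\beta^2<4\xi$. Let $\psi$ be any continuous, exponentially decaying source. For $Z$ and $\ell$ as in Theorem 1, the approximants converge to $(U,U')$ uniformly on $\mathbb R$, with the bound (6).*

The second case includes the truncated sine-Gordon force, $\beta=-1/3!$ and $\xi=1/5!$. Neither the source nor the nonlinearity has to be small, and the damping may be arbitrarily weak.

*Proof.* Assumptions (A) and (B) hold with $\kappa=\varepsilon$. The force $F(U)=U+\beta U^3+\xi U^5$ satisfies $UF(U)>0$ for $U\ne0$, and its potential tends to infinity. Along any solution, the energy $H=\frac12\alpha U'^2+\int_0^UF$ obeys

$$H'=-\gamma U'^2+s\psi U'\le s|\psi|\sqrt{2H/\alpha}.$$

So $H$, $U$, $U'$ and $U''$ stay bounded, and $\int^\infty U'^2<\infty$. Hence $U'\to0$. By (12), $U''$ is uniformly continuous, so $U''\to0$ as well. Then $F(U)\to0$, and thus $U\to0$. This proves (C). ∎

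## IV. Fractional heat transfer equation

The second problem is

$$D_t^\alpha U+U^n=1,\qquad U(0)=0,\qquad t\ge0, \tag{13}$$

where $D^\alpha_t$ is the Riemann-Liouville derivative, $0<\alpha\le1$, and $n\ge2$ is an integer. Stefan-Boltzmann cooling corresponds to $\alpha=1/2$ and $n=4$ [12].

The original choice is $\mathcal L=D_t^\alpha$. It gives $U^{(p)}=t^\alpha P_p(y)$ with $y=t^{n\alpha}$, where $P_p$ is a polynomial of degree $d_p=(n^p-1)/(n-1)$. The leading coefficients satisfy

$$|a_{p}|=\frac{\Gamma(1+n\alpha d_{p})}{\Gamma(1+\alpha+n\alpha d_{p})}\,|a_{p-1}|^n\ge(1+n\alpha d_{p})^{-\alpha}|a_{p-1}|^n .$$

Since $\sum_pn^{-p}\log(1+n\alpha d_p)$ converges, there is a $\varrho>0$ with $|a_p|\ge\varrho^{d_p}$ for all $p\ge1$. Chebyshev's theorem gives $\max|P_p|\ge2^{d_p}$ on $1\le y\le1+8/\varrho$. So the original sequence is unbounded on a fixed finite time interval, and raising the order cannot extend its validity to all times.

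We instead linearize about the final temperature $U=1$:

$$\mathcal L=D_t^\alpha+n,\qquad B(t)=t^{\alpha-1}E_{\alpha,\alpha}(-nt^\alpha),\qquad \mathcal RU=nU-U^n .$$

Here $E_{\alpha,\alpha}$ and $E_\alpha$ are Mittag-Leffler functions. The kernel $B$ is positive and has integral $1/n$ (see the Appendix). The iteration is

$$U^{(0)}=1-E_\alpha(-nt^\alpha),\qquad U^{(p+1)}=B*\left(1+\mathcal RU^{(p)}\right). \tag{14}$$

The starting function is the image of the constant $1$ under this map, and $\mathcal R$ is nonnegative and increasing on $[0,1]$. By the standard argument for monotone iterations [10], the approximants stay in $[0,1]$ and decrease pointwise to the solution $U$. The new result is their uniform rate of convergence.

**Theorem 3.** *Let $\epsilon_p=\sup_{t\ge0}|U^{(p)}(t)-U(t)|$ for the iteration (14). If $0<\alpha<1$, then*

$$\epsilon_p^{1/p}\sim\frac{n-1}{\Gamma(1-\alpha)}\left(\frac{e\log p}{\alpha p}\right)^{\alpha}\qquad(p\to\infty). \tag{15}$$

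*If $\alpha=1$, then $\epsilon_p\le[n(n-1)]^p/p!$.*

The proof is given in the Appendix. For Stefan-Boltzmann cooling, (15) reads $\epsilon_p^{1/p}\sim3\sqrt{2e\log p/(\pi p)}$. The logarithm comes from the slow approach to equilibrium, in which $1-U$ decays like $t^{-\alpha}$.

## V. Fisher equation

The third problem is

$$-U'-kU''-kU(1-U)=\psi,\qquad U(-\infty)=1,\qquad U(\infty)=0, \tag{16}$$

with the source (2) and front speed $c=1/k$. The original iteration has $B(z)=\min(1,e^{-cz})$ and reads

$$U^{(0)}=S\equiv B*\psi,\qquad U^{(p+1)}=S+kB*\left[U^{(p)}(1-U^{(p)})\right]. \tag{17}$$

Ref. [3] concludes that (17) converges locally and exponentially. In fact it converges nowhere.

**Theorem 4.** *For all $k,K>0$ and every $z\in\mathbb R$, the sequence (17) satisfies $U^{(p)}(z)\to-\infty$.*

*Proof.* Fix $0<\kappa<\min(c,1/K)$. Each approximant is $O(e^{-\kappa z})$ at $+\infty$ and grows at most polynomially at $-\infty$, so (17) is well defined.

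Since $0<S<1$, we have $U^{(1)}(-\infty)=U_c\equiv1+k\int S(1-S)>1$, as already found in [3]. Two further integrations give, as $z\to-\infty$,

$$U^{(2)}\sim-a|z|,\qquad U^{(3)}\sim-\tfrac13ka^2|z|^3,\qquad a=kU_c(U_c-1)>0. \tag{18}$$

We next bound the positive contributions to (17). From $U(1-U)\le U$ and $kB*e^{-\kappa z}=e^{-\kappa z}/[\kappa(c-\kappa)]$ we obtain $U^{(p)}\le C^{p+1}e^{-\kappa z}$. With $N_p=\max(-U^{(p)},0)$, this gives

$$U^{(p)}(1-U^{(p)})\le\min\left(\tfrac14,\,C^{p+1}e^{-\kappa z}\right)-N_p^2 .$$

Convolving with $kB$ yields

$$U^{(p+1)}(z)\le C(p+1+|z|)-k(B*N_p^2)(z). \tag{19}$$

For $p\ge3$, let $m_p$ be the minimum of $N_p(-x)$ over $x_0+1-2^{3-p}\le x\le x_0+2$, where $x_0$ is large. Because $B=1$ on the negative axis, (19) gives

$$m_{p+1}\ge k\,2^{2-p}m_p^2-C(p+3+x_0).$$

By (18), $m_3\ge8x_0^2/k$ for large $x_0$. Increase $x_0$ until $C(p+3+x_0)\le2^{p+1}x_0^4/k$ for all $p\ge3$. Induction then gives

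$$m_p\ge k^{-1}2^p\,x_0^{2^{p-2}}.$$

Finally, at any fixed $z$, (19) implies

$$U^{(p+1)}(z)\le C(p+1+|z|)-k\,m_p^2\int_{x_0+1}^{x_0+2}B(z+x)\,dx .$$

The integral is positive and independent of $p$, so the right side tends to $-\infty$. ∎

This divergent contribution reaches the front through the exponentially small tail of $B$, which is consistent with the good agreement seen in [3] at low orders.

We now apply Theorem 1. Let $c\ge2$, the range in which the leading edge does not oscillate, and put

$$\mu_\pm=\tfrac12\big(c\pm\sqrt{c^2-4}\big),\qquad \nu=\tfrac12\big(\sqrt{c^2+4}-c\big),\qquad P=U+\mu_-U' .$$

For $X=(U,P)$, Eq. (16) becomes

$$U'=\mu_+(P-U),\qquad P'=\mu_-(U^2-P-c\psi). \tag{20}$$

The state $X_+=(0,0)$ has eigenvalues $-\mu_\pm$. The state $X_-=(1,1)$ is a saddle with unstable eigenvalue $\nu$.

A front approaches this hyperbolic point exponentially as $z\to-\infty$. Repeated substitution in the variation-of-constants formula gives an exponential polynomial $\bar X$ such that $X-\bar X$ and its derivative are $O(e^{\kappa z})$ for some $\kappa>\nu$. It contains one free constant, the amplitude $A$ of the unstable mode. For $K\nu<1$, which includes the parameters of [3], it is simply

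$$\bar X=(1,1)+Ae^{\nu z}(1,\,1+\mu_-\nu).$$

Because $X_+$ is stable, a small change of $A$ gives another front. The boundary conditions in (16) thus leave a one-parameter family of solutions, and $A$ specifies which one is wanted.

We take $Y=\chi\bar X$, where $0\le\chi\le1$ is a $C^1$ piecewise polynomial equal to $1$ for $z\le z_1-1$ and to $0$ for $z\ge z_1$.

**Theorem 5.** *Let $0<k\le1/2$ and $K>0$, and let $U$ be any solution of (16). For sufficiently negative $z_1$, and for $Z$ and $\ell$ as in Theorem 1, the approximants (5) obey both boundary conditions and converge to $(U,P)$ uniformly on $\mathbb R$, with the bound (6).*

*Proof.* Only (C) needs checking. Let $G\ge0$ be the causal Green function of $d^2/dz^2+c\,d/dz+1$. For $z>0$ we have $G'+cG=1-\int_0^zG<1$, so $b\equiv c\max G<1$. The linear part of (20) preserves nonnegativity, and $\int\psi=1$. Any solution that starts with $U,P\ge0$ therefore satisfies

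$$U\ge-c\,G*\psi\ge-b .$$

Fix $a\in(b,1)$, and suppose that such a solution has $U,P\le a$ at some point. As long as $U^2<a$, Eq. (20) keeps $P\le a$ and hence $U\le a$. Since $a^2<a$, the bound $|U|\le a$ persists for all larger $z$. Then (20) gives

$$\limsup|U|\le\limsup|P|\le(\limsup|U|)^2,$$

so the solution tends to $X_+$. This settles the starting points $z_0\ge z_1$, where $Y=0$.

Now let $z_2$ be the first point at which the front has $U=(a+b)/2$. There $U'\le0$, so $U,P<a$. Let $(\tilde U,\tilde P)$ be the solution started from $\bar X(z_0)$. By (10), applied with $\bar X$ in place of $Y$, it converges to the front uniformly on $[z_0,z_2]$ as $z_0\to-\infty$. We can thus choose $z_1<z_2$ so that, for all $z_0\le z_1$, the components of $\bar X(z_0)$ are positive, $\tilde U>b$ on $[z_0,z_2]$, and $\tilde U,\tilde P<a$ at $z_2$.

Let $(U,P)$ now denote the solution started from $Y(z_0)$. The differences $\tilde U-U$ and $\tilde P-P$ are initially nonnegative. They obey a linear system whose off-diagonal coefficients, $\mu_+$ and $\mu_-(\tilde U+U)$, are positive, so they remain nonnegative. The solution therefore exists up to $z_2$ and has $U,P<a$ there. Hence it tends to $X_+$. ∎

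One may also want a positive front with a steep leading edge without knowing its amplitude $A$. For $k<1/2$ and $K\mu_-<1$, a monotone iteration of the type used in [10,11] provides it, and we can give an explicit uniform rate. Put $m=\sqrt{1+2c/K}$ and define

$$U^{(0)}=S,\qquad U^{(p+1)}=B_m*\left[c\psi+(m+1)U^{(p)}-(U^{(p)})^2\right], \tag{21}$$

where

$$B_m(z)=\frac{\exp\left[-\tfrac12cz-\tfrac12\sqrt{c^2+4m}\,|z|\right]}{\sqrt{c^2+4m}}$$

is the Green function of $-d^2/dz^2-c\,d/dz+m$. Its integral is $1/m$.

The map (21) preserves both boundary values. It is increasing on functions below $M=(m+1)/2$, and it preserves this bound because $c\psi\le M(M-1)$. Since $S=B_m*(c\psi+mS)$, the increments $\delta_p=U^{(p+1)}-U^{(p)}$ satisfy

$$\delta_0=B_m*[S(1-S)]\ge0,\qquad 0\le\delta_{p+1}\le B_m*\left[(m+1-2S)\delta_p\right].$$

Choose $\kappa$ with $\mu_-<\kappa<\min(\mu_+,1/K)$, and put

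$$\theta_1=\frac{m+1}{m+c\kappa-\kappa^2}<1,\qquad \theta_2=1-\frac{k}{m(k+K)}<1 .$$

Induction gives $\delta_p\le C\theta_1^pe^{-\kappa z}$. For $z\le0$ we also have $2S-1\ge2S(0)-1=k/(k+K)$. Using the first bound on $z>0$ and the second on $z\le0$, we find

$$\sup\delta_{p+1}\le\max\left(\theta_2\sup\delta_p,\;C\theta_1^p\right).$$

So (21) converges uniformly on $\mathbb R$, with error $O(\max(\theta_1,\theta_2)^p)$, to a positive front that decays faster than $e^{-\mu_-z}$. For the parameters of [3], $k=1/3$ and $K=1/6$, we have $m=\sqrt{37}$, and the choice $\kappa=3/2$ gives a ratio below $0.9$.

## VI. Conclusions and outlook

With the linear operators of [3], BLUES iteration diverges for the strongly nonlinear oscillator, on a finite time interval in the heat transfer problem, and everywhere in the Fisher problem. With the operators given here, it converges uniformly and faster than exponentially in all three. Theorem 1 also applies to other systems that relax to a linearly stable equilibrium, such as the epidemic models of [5].

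Several limitations remain. The thresholds for $Z$ and $\ell$ are not explicit, and the constant in (6) may be large, so no gain in accuracy at the first few orders is claimed. The factorial bound for a Fisher front requires its amplitude $A$ as input, whereas (21) needs no such input but has only an exponential bound. For $\alpha<1$ the heat transfer approximants are iterated integrals of Mittag-Leffler functions. Natural next problems are to optimize $Z$ and $\ell$, and to treat solitary waves, for which $X_+$ is a saddle.

## Appendix: Convergence rate for the heat transfer equation

The function $E_\alpha(-x)$ is completely monotone for $0<\alpha\le1$ [14]. So is $E_{\alpha,\alpha}(-x)=-\alpha\frac{d}{dx}E_\alpha(-x)$, which is therefore log-convex. Hence $B$ is positive and decreasing, and

$$\frac{t^{\alpha-1}}{\Gamma(\alpha)}e^{-Ct^\alpha}\le B(t)\le\frac{t^{\alpha-1}}{\Gamma(\alpha)}. \tag{A1}$$

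We also use two standard facts [15]. First, $n\int_t^\infty B=E_\alpha(-nt^\alpha)$. Second, for $\alpha<1$, $E_\alpha(-x)\sim1/[x\Gamma(1-\alpha)]$ as $x\to\infty$.

The errors $e_p=U^{(p)}-U$ lie in $[0,1]$. By the mean value theorem,

$$B*(q_-e_p)\le e_{p+1}\le B*(q_+e_p), \tag{A2}$$

where $q_-=n[1-(U^{(0)})^{n-1}]$ and $q_+=n(1-U^{n-1})$.

Put $W=1-U$. Since $(D_t^\alpha+1)U=1+U-U^n\ge1$, and this operator has a positive Green function, $W\le E_\alpha(-t^\alpha)$. For $\alpha=1$ this gives $q_+\le n(n-1)e^{-t}$. As $B\le1$ in that case, iterating (A2) proves the last statement of Theorem 3.

From now on let $\alpha<1$. We have

$$W=E_\alpha(-nt^\alpha)+B*r(W),\qquad 0<r(W)\equiv nW-1+(1-W)^n\le CW^2 .$$

Monotonicity of $B$ and the formula for its tail integral give $B(t)=O(t^{-1-\alpha})$. Splitting the convolution at $t/2$ then shows that $B*W^2=o(t^{-\alpha})$. Therefore

$$q_\pm(t)\sim\omega t^{-\alpha},\qquad \omega=\frac{n-1}{\Gamma(1-\alpha)}. \tag{A3}$$

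*Upper bound.* Fix $a>\omega^{1/\alpha}$. By (A3) there is a $t_*$ such that $q_+\le\phi^\alpha$ on $[0,\infty)$, where

$$1/\phi(t)=\max\left\{n^{-1/\alpha},\,(t-t_*)/a\right\}.$$

The function $\phi$ is nonincreasing, and $(\log\phi)'\ge-\phi/a$ almost everywhere. For large $m$ put

$$T=m\log m,\qquad w(t)=\exp\Big(m\int_0^{\min(t,T)}\phi\Big)\ge1 .$$

For $s\le t\le T$, the logarithmic derivative of $\phi^\alpha w$ at $s$ is at least $(m-\alpha/a)\phi(t)$. By (A1), for $t\le T$,

$$B*(\phi^\alpha w)(t)\le\phi(t)^\alpha w(t)\int_0^\infty\frac{u^{\alpha-1}}{\Gamma(\alpha)}e^{-(m-\alpha/a)\phi(t)u}du=\frac{w(t)}{(m-\alpha/a)^{\alpha}} .$$

For $t>T$, the contribution from $[0,T]$ is at most its value at $t=T$, because $B$ decreases. The remainder is at most $\phi(T)^\alpha w(T)/n=o(m^{-\alpha})w(T)$. Thus $B*(q_+w)\le(1+o(1))m^{-\alpha}w$ uniformly in $t$, and (A2) gives

$$\epsilon_p\le\left[(1+o(1))m^{-\alpha}\right]^pw(T),\qquad \log w(T)\sim am\log m .$$

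The choice $m=\alpha p/(a\log p)$ yields

$$\epsilon_p^{1/p}\le(1+o(1))\,a^\alpha\left(\frac{e\log p}{\alpha p}\right)^\alpha. \tag{A4}$$

*Lower bound.* Fix $0<\omega'<\omega$, and now choose $t_*\ge1$ such that $q_-\ge\omega't^{-\alpha}$ for $t\ge t_*$. Put $t_p=T=p/\log p$. Iterating (A2) gives

$$e_p(T)\ge\int_{t_*<t_0<\dots<t_{p-1}<T}e_0(t_0)\prod_{i=0}^{p-1}\omega'\,t_i^{-\alpha}B(t_{i+1}-t_i)\,dt_i .$$

On $[1,T]$ we have $e_0=B*r(W)\ge B(T)\int_0^1r(W)=e^{-o(p)}$. The exponential factors in (A1) also contribute only $e^{-o(p)}$, because

$$\sum_i(t_{i+1}-t_i)^\alpha\le p^{1-\alpha}T^\alpha=o(p).$$

Change variables to $x_i=\log(t_{i+1}/t_i)$. Each factor $(t_{i+1}-t_i)^{\alpha-1}t_i^{-\alpha}dt_i$ becomes $(e^{x_i}-1)^{\alpha-1}dx_i$, which is at least $x_i^{\alpha-1}e^{-x_i}dx_i$. The domain becomes the simplex $x_i>0$, $\sum_ix_i<\log(T/t_*)$, on which $\prod_ie^{-x_i}\ge t_*/T$. Dirichlet's integral then gives

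$$\epsilon_p\ge e^{-o(p)}\,\frac{\omega'^{\,p}\,[\log(T/t_*)]^{\alpha p}}{\Gamma(\alpha p+1)}. \tag{A5}$$

Apply Stirling's formula to (A5). Letting $\omega'\uparrow\omega$ there and $a^\alpha\downarrow\omega$ in (A4) proves (15). ∎
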